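# THE CONSTANT IN THE LAW OF THE LOGARITHM FOR VC CLASSES AND WEIGHTED KERNEL DENSITY ESTIMATORS

Claude

*Autonomous unpublished manuscript*

Let $\mathcal F$ be a VC-subgraph class of functions whose $L_2$ norms are small compared with their uniform bound, under an arbitrary probability law. The supremum of the empirical process over $\mathcal F$ is shown to equal, to first order, an explicit functional of majorizing measure type that involves only pairwise distances. One formula covers the Gaussian and the Erdős–Rényi regimes and allows an arbitrary drift. It yields a majorizing measure theorem with constant one for Gaussian processes on such classes, and an asymptotic Sudakov–Fernique inequality for empirical processes indexed by sets. For kernel density estimators it gives the exact size of the weighted sup-norm error, bias included, over arbitrary sets of locations and bandwidth matrices, with no smoothness assumption on the distribution or the weight.

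**1. Introduction.** Kernel density estimation is one of the few nonparametric problems in which the uniform error is known together with its constant. Let $X_1,X_2,\dots$ be i.i.d. with density $p$ on $\mathbf R^d$, and let $\hat p_n(t)=(nh_n^d)^{-1}\sum_{i\le n}K((X_i-t)/h_n)$. The law of the logarithm of Stute (1982, 1984), as extended by Einmahl and Mason (2000) and Giné and Guillou (2002), states that

$$\lim_{n\to\infty}\sqrt{\frac{nh_n^d}{2|\log h_n^d|}}\,\sup_t\Psi(t)|\hat p_n(t)-E\hat p_n(t)|=\|K\|_2\sup_t\Psi(t)\sqrt{p(t)}\qquad\text{a.s.}\tag{1.1}$$

for regular bandwidths and bounded, suitably continuous $p$ and $\Psi$. Giné, Koltchinskii and Zinn (2004) treated unbounded weights. Under smoothness conditions, and with $\Psi p^\beta$ bounded for some $\beta<1/2$, they proved that (1.1) holds if and only if the tail of $\Psi(X_1)$ passes an integral test. They also showed how the largest summand can take over when it does not. Mason (2004) has a functional form of (1.1). When $nh_n^d\asymp\log n$ the constant is of Erdős–Rényi type instead [Deheuvels and Mason (1992)].

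These constants all have the same origin: the index set splits into almost independent cells. Without such a splitting, the general theory gives only an order of magnitude. Let $X_i$ have law $P$ on a measurable space $\mathcal X$, and set $S_n(f)=\sum_{i\le n}(f(X_i)-Pf)$. Suppose that a countable class $\mathcal F$ satisfies $|f|\le U$, $Pf^2\le\sigma^2\le U^2$ and $N(\mathcal F,L_2(Q),\varepsilon U)\le(A/\varepsilon)^v$ for all probability measures $Q$ and $0<\varepsilon<1$, where $A\ge3\sqrt e$ and $v\ge1$. Then

$$E\sup_{f\in\mathcal F}|S_n(f)|\le C\Big(\sigma\sqrt{nv\log(AU/\sigma)}+vU\log(AU/\sigma)\Big)\tag{1.2}$$

[Giné and Guillou (2001)]. Bounds of this type have the right order for classes that are rich enough [Alexander (1987), Giné and Koltchinskii (2006)].

The question we answer is: *what is the constant in the law of the logarithm for an arbitrary VC class and an arbitrary $P$?* It is not determined by the variance and the order of the entropy (Example 3.3). Put

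$$\Lambda(y)=e^y-1-y,\qquad\kappa(y)=ye^y-e^y+1,\qquad\varphi(y)=\operatorname{sgn}(y)\sqrt{\kappa(y)}.$$

With $\nu=nP$, define for $s>0$ and a finitely supported probability measure $\mu$ on $\mathcal F$

$$D_s(f,g)=\frac12\int\big(\varphi(sf)-\varphi(sg)\big)^2d\nu,\qquad J_\mu(s)=-\log\iint e^{-D_s(f,g)}\mu(df)\mu(dg),\tag{1.3}$$

$$\gamma(\mu)=\int_0^\infty\big(J_\mu(s)\wedge L\big)\frac{ds}{s^2}.\tag{1.4}$$

Here $L=3V\log(U/\sigma)$ and $V$ is the VC-subgraph dimension of $\mathcal F$. Our main result (Theorem 2.1) is that

$$\sup_{f\in\mathcal F}S_n(f)=\sup_\mu\gamma(\mu)+o_P\big(\sigma\sqrt{nL}+UL\big)\qquad\text{as }\sigma/U\to0,\tag{1.5}$$

uniformly in $n$, $P$, $V$ and $\mathcal F$. For the isonormal Gaussian process $W$ on $L_2(P)$ it becomes (Corollary 2.4)

$$E\sup_{f\in\mathcal F}W(f)=\sup_\mu\int_0^\infty\Big(L\wedge\log\frac1{\iint e^{-P(f-g)^2/(4r^2)}\mu(df)\mu(dg)}\Big)dr+o(\sigma\sqrt L).\tag{1.6}$$

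For classes of sets, (1.5) shows that only the measures of pairwise intersections matter, even outside the Gaussian regime (Corollary 2.5). Section 3 contains the consequences for kernel estimators.

For general index sets, expected suprema are known up to universal factors. This is due to Talagrand (1987) for Gaussian processes and to Bednorz and Martynek (2022) for empirical and infinitely divisible ones. Information-theoretic forms of the Gaussian theorem were found by Liu (2025) and Zadik (2026), and Khribch and Chérief-Abdellatif (2026) narrowed the factors to $1/2$ and $\sqrt2$. Integrals shaped like (1.4), with the cost $y\Lambda'(y)-\Lambda(y)$ for a general convex $\Lambda$, appear in Hu, Wang and Wu (2026), again up to constant factors. To our knowledge the asymptotic equalities (1.5) and (1.6) are new. They fail without a restriction on the dimension (Remark 2.6).

The closest exact results concern special combinatorial models. These are the generalized random energy model of Derrida (1985), its nonhierarchical version [Bolthausen and Kistler (2006)], and planted subgraphs [Mossel et al. (2023), Lee et al. (2025)]. Their method of first and second moments restricted by substructures is the model for our lower bound. We also borrow the greedy algorithm for submodular functions [Fujishige (1980)], the combination of a crude second moment bound with concentration [Frieze (1990)], and the use of mutual information in chaining [Asadi, Abbe and Verdú (2018)]. What has to be supplied is a substitute for substructures, which a class of functions does not come with. We obtain it from an auxiliary Poisson sample of the subgraphs.

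Two limitations should be stated. The error in (1.5) is small relative to the right side of (1.2), so (1.5) gives no constant when the supremum is of smaller order, as in the sparse regime $n\sigma^2=o(U^2L)$. Also, we obtain no useful rate of convergence.

*Assumptions and notation.* We impose the following conditions.

(F) $\mathcal F$ is a countable class of measurable functions whose subgraphs have VC dimension at most $V\ge1$. Moreover, $|f|\le U$ and $Pf^2\le\sigma^2$ on $\mathcal F$, with $0<\sigma\le U$.

(L) The number $L$ in (1.4) satisfies $L\ge3V\log(U/\sigma)$, or else $\mathcal F$ is finite and $L\ge\log|\mathcal F|$.

For a drift $b:\mathcal F\to\mathbf R$ that is bounded above, we set

$$\Gamma(\mathcal F,b)=\sup_\mu\Big(\min_{f\in\operatorname{supp}\mu}b(f)+\gamma(\mu)\Big).$$

We write $\|\cdot\|$ for the norm of $L_2(\nu)$, $H$ for entropy and $I(\cdot\,;\cdot)$ for mutual information. Unless indicated otherwise, $C$, $c$ and the constants in $O(\cdot)$ are absolute.

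Besides (1.2), we use four standard facts. The first is that (F) implies

$$N(\mathcal F,L_2(Q),\varepsilon U)\le(C/\varepsilon)^{2V},\qquad0<\varepsilon<1,\tag{1.7}$$

for all $Q$ [Haussler (1995)]. The dimension does not increase if each $f$ is replaced by $x\mapsto G(x,f(x))$, with every $G(x,\cdot)$ monotone. Pairwise unions or intersections of two classes of sets of dimension $V$ have dimension at most $CV$.

Second, let $N'$ be a Poisson process with finite intensity $\nu'$, and let $\mathcal B$ be a finite class of sets of dimension at most $V$. If $\vartheta$ is $\lambda$-Lipschitz and $\vartheta(0)=0$, then

$$E\sup_{r\in\operatorname{conv}\{1_B:B\in\mathcal B\}}\Big|\int a\,\vartheta(r)\,d(N'-\nu')\Big|\le C\lambda\Big(V\int a^2d\nu'\Big)^{1/2}.\tag{1.8}$$

This follows from symmetrization, the contraction principle and Dudley's entropy bound [Ledoux and Talagrand (1991)].

Third, if $|f|\le C_0$, $nPf^2\le C_0L$ and $E\sup|S_n(f)|\le C_0L$, then $M=\sup_fS_n(f)$ satisfies

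$$\Pr\{|M-EM|>x\}\le C\exp\{-cx^2/(L+x)\},\tag{1.9}$$

with constants depending on $C_0$ [Talagrand (1996)]. For finite classes this passes to Poisson processes by binomial approximation.

Fourth, let $N$ be a Poisson process with finite intensity $\nu$, and put $Z(f)=\int f\,d(N-\nu)$. Since $Ee^{Z(a)}=e^{\nu\Lambda(a)}$ for a fixed bounded $a$, the Donsker–Varadhan inequality gives

$$E[Z(a)-\nu\Lambda(a)]\le I(a;N)\tag{1.10}$$

for every random bounded function $a$ with finitely many possible values.

**2. The general law.** The following theorem contains (1.5).

THEOREM 2.1. *For every $\varepsilon>0$ there is $C_\varepsilon<\infty$, depending only on $\varepsilon$, with the following property. If* (F) *and* (L) *hold and $L\ge C_\varepsilon V$, then, for every $n$ and every drift $b$,*

$$E\Big|\sup_{f\in\mathcal F}\big(S_n(f)+b(f)\big)-\Gamma(\mathcal F,b)\Big|\le\varepsilon\big(\sigma\sqrt{nL}+UL\big).$$

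The main work is the case of a finite class and a Poisson process.

PROPOSITION 2.2. *Let $N$ be a Poisson process with finite intensity $\nu$. Let $\mathcal F$ be a finite class of dimension at most $V$ such that $|f|\le1$, $\|f\|^2\le L$ and $\log|\mathcal F|\le L$. If $L\ge C_\varepsilon V$, then*

$$\Big|E\max_{f\in\mathcal F}Z(f)-\sup_\mu\gamma(\mu)\Big|\le\varepsilon L.$$

PROOF. Fix $R\ge2$. We show that the difference is $O(L/R)$ for $L$ large. Here "$L$ large" means that $L/V$ exceeds a constant depending only on the parameters already chosen. Constants $C_R$ depend only on $R$.

Since $\kappa(y)=y^2\int_0^1te^{ty}dt$, the function $\varphi$ is smooth. Moreover, $\kappa(sy)$ is nondecreasing in $s\ge0$, and

$$\int_0^\tau\kappa(sy)\frac{ds}{s^2}=\frac{\Lambda(\tau y)}\tau,\qquad\int_0^\infty\kappa((s\wedge\tau)y)\frac{ds}{s^2}=y(e^{\tau y}-1).\tag{2.1}$$

For functions with $|f|\le1$ and $\|f\|^2\le L$, we have $D_s\le3s^2L$ when $s\le1$, and so $0\le\gamma\le4L$. For $s\le R$, $D_s(f,g)$ is $C_RL$-Lipschitz in $s$ and $C_R\sqrt L$-Lipschitz in $f$ and in $g$.

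Let $s_0=0$, and let $1/R=s_1<\dots<s_m=R$ be equally spaced. Put $w_j=1/s_j-1/s_{j+1}$ for $1\le j<m$ and $w_m=1/R$, so that $\sum_jw_j=R$. Choose $m=m(R)$ so large that

$$\kappa(s_{j+1}y)-\kappa(s_jy)\le y^2/R^2\qquad(0\le j<m,\ |y|\le1),\tag{2.2}$$

$$\Big|\gamma(\mu)-\sum_{j=1}^{m-1}w_j\big(J_\mu(s_j)\wedge L\big)\Big|\le5L/R\qquad\text{for all }\mu.\tag{2.3}$$

In the present proof $J_\mu\le\log|\mathcal F|\le L$, so the truncation is inactive.

*The upper bound.* Fix $\eta\in(0,1)$. Let $\chi(x,y)=0$ if $xy=0$. Otherwise, let $\chi(x,y)$ be the function of $|\log|x/y||$ that equals $1$ up to $\log(1/\eta)$, vanishes beyond $\log(2/\eta)$, and is linear in between. Let $\hat f$ maximize $Z$, and let $\pi$ be the law of $\hat f$. For $1\le j<m$, set

$$\Delta_j(f,g)=\int\kappa(s_jf)(1-\chi(f,g))\,d\nu,\qquad G_j(f)=-\log\int e^{-\Delta_j(f,g)}\pi(dg).$$

Both lie in $[0,C_RL]$. We first prove that

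$$EZ(\hat f)\le\sum_{j<m}w_jEG_j(\hat f)+O(L/R).\tag{2.4}$$

Given $N$ and $\hat f$, draw $g_1,\dots,g_{m-1}$ independently, $g_j$ having density $\exp\{G_j(\hat f)-\Delta_j(\hat f,\cdot)\}$ with respect to $\pi$. The information $I(g_j;\hat f)$ is at most the mean relative entropy of this conditional law with respect to $\pi$. Hence

$$I(g_j;N)\le I(g_j;\hat f)\le E[G_j(\hat f)-\Delta_j(\hat f,g_j)].\tag{2.5}$$

Define functions on $\mathcal X$ by $\chi_j=\chi(\hat f,g_j)$ for $j<m$, $\chi_m=1$, and

$$\theta=\sum_{j\le m}w_j\chi_j\in[1/R,R],\qquad a_j=\chi_j\hat f/\theta.$$

Then $\hat f=\sum_jw_ja_j$ and $|a_j|\le R|\hat f|$.

Let $c(s)$ equal $0$ for $s<s_1$, $\chi_j$ on $[s_j,s_{j+1})$, and $1$ for $s\ge R$. Then $\int_0^\infty c(s)s^{-2}ds=\theta$, that is,

$$\int_0^{1/\theta}c(s)s^{-2}ds=\int_{1/\theta}^\infty(1-c(s))s^{-2}ds.$$

By convexity of $\Lambda$, (2.1) and monotonicity of $\kappa(s\hat f)$ in $s$, it follows that

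$$\sum_{j\le m}w_j\Lambda(a_j)\le\theta\Lambda(\hat f/\theta)=\int_0^{1/\theta}\kappa(s\hat f)\frac{ds}{s^2}\le\int_0^R\kappa(s\hat f)(1-c(s))\frac{ds}{s^2}.$$

Integrating and using (2.2), we get

$$\sum_{j\le m}w_j\,\nu\Lambda(a_j)\le\sum_{j<m}w_j\Delta_j(\hat f,g_j)+O(L/R).\tag{2.6}$$

Next we show that, for $j<m$, the function $a_j$ is nearly determined by $g_j$. On the event $g_j=g$, it vanishes where $g=0$, and elsewhere it equals

$$g\cdot\Theta(\hat f/g,\,g_1/g,\dots,g_{m-1}/g),\qquad\Theta(r,r_1,\dots,r_{m-1})=\frac{r\,\chi(r,1)}{w_m+\sum_{i<m}w_i\chi(r,r_i)}.$$

The function $\Theta$ vanishes unless $\eta/2<|r|<2/\eta$. It is Lipschitz, and it is unchanged when its arguments are truncated at $\pm4/\eta^2$. For fixed $g$, the truncated ratios $f/g$, $f\in\mathcal F$, form a class of dimension at most $V$. Apply (1.7) with $Q$ proportional to $g^2\nu$. It shows that the set of possible values of $a_j$, given $g_j=g$, contains a $\delta\sqrt L$-net with at most $e^{C(R,\eta,\delta)V}$ elements.

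Let $a_j'$ be the point of this net nearest to $a_j$. By (1.10) and the chain rule,

$$E[Z(a_j')-\nu\Lambda(a_j')]\le I(g_j;N)+C(R,\eta,\delta)V.$$

Any function of $(\hat f,g_1,\dots,g_{m-1})$ has mutual information at most $H(\hat f)\le L$ with $N$. So (1.10), applied to $R^2(a_j-a_j')$, gives $EZ(a_j-a_j')\le L/R^2+C_R\delta^2L$. Also $|\nu\Lambda(a_j)-\nu\Lambda(a_j')|\le C_R\delta L$. For $\delta$ small and $L$ large we obtain

$$E[Z(a_j)-\nu\Lambda(a_j)]\le I(g_j;N)+O(L/R^2),\qquad j<m.$$

For $j=m$ the left side is at most $L$. Multiply by $w_j$ and add. Together with (2.5) and (2.6), this gives (2.4).

It remains to pass from $G_j$ to $J_\mu$. The function $\sum_{j<m}w_jG_j$ takes values in $[0,C_RL]$. It is therefore at least its mean minus $L/R$ on a set of $\pi$-measure at least $1/C_R$. Split this set according to the integer parts of the numbers $R^2G_j/L$. We find $\mathcal F'\subset\mathcal F$ and numbers $t_j$ such that

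$$\pi(\mathcal F')\ge1/C_R,\qquad G_j\ge t_j\text{ on }\mathcal F',\qquad\sum_{j<m}w_jt_j\ge EZ(\hat f)-O(L/R).$$

Where $\chi(f,g)<1$, we have $|\varphi(s_jf)\varphi(s_jg)|\le C_R\eta(f^2+g^2)$. Hence

$$D_{s_j}(f,g)\ge\tfrac12\Delta_j(f,g)+\tfrac12\Delta_j(g,f)-C_R\eta L.$$

For $\mu=\pi(\cdot\,|\mathcal F')$, the arithmetic–geometric mean inequality and symmetry now give

$$e^{-J_\mu(s_j)}\le e^{C_R\eta L}\iint e^{-\Delta_j(f,g)}\mu(df)\mu(dg)\le C_Re^{C_R\eta L-t_j}.$$

If $\eta=\eta(R)$ was chosen small and $L$ is large, (2.3) yields $\gamma(\mu)\ge EZ(\hat f)-O(L/R)$.

*The lower bound.* Fix $\mu$; we may assume that its support is $\mathcal F$. We construct for each $f$ a change of intensity, from $\nu$ to $(1+u_f)\nu$, which raises the mean of $Z(f)$ to about $\gamma(\mu)$ on average and is hard to detect when $f$ has law $\mu$. The parameters $\delta,\eta\in(0,1)$ will depend only on $R$, and $k$ will be a large multiple of $V$.

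*Step 1: an auxiliary sample.* Let $\xi$ be a Poisson process on $\mathcal X\times(0,\eta^{-2}]$ with intensity $(2k/L)\,\nu\otimes\mathrm{Leb}$. Set

$$T_f=\{(x,y)\in\xi:f(x)^2/2<y\le f(x)^2\},\qquad T_f^+=\{(x,y)\in\xi:y\le f(x)^2/\eta^2\}.$$

The projection of $T_f$ on $\mathcal X$ is a Poisson process with intensity $(k/L)f^2\nu$. The cardinalities of $T_f$ and $T_f^+$ are Poisson variables with means at most $k$ and $2k/\eta^2$.

Give $(x,y)\in T_f$ the label $\lfloor f(x)/(\delta\sqrt y)\rfloor$, and regard $T_f$ from now on as a set of labelled points. There are at most $C/\delta$ possible labels. If a labelled point $(x,y)$ belongs to both $T_f$ and $T_g$, then

$$|g(x)-f(x)|\le\delta|f(x)|.\tag{2.7}$$

For a finite set $A$ of labelled points, let

$$q(A)=\mu\{g:A\subset T_g\},\qquad q^+(A)=\mu\{g:A\subset T_g^+\},\qquad\ell(A)=-\log q(A).$$

Labels are ignored in $q^+$. Define $t_f\ge0$ by

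$$e^{t_f}=\sum_{A,B\subset T_f}\frac{q(A)q(B)}{q(A\cup B)q(A\cap B)}+\sum_{A\subset T_f}\frac{q^+(A)}{q(A)}.$$

Thus, for $A,B\subset T_f$,

$$\ell(A\cup B)+\ell(A\cap B)\le\ell(A)+\ell(B)+t_f,\qquad q^+(A)\le e^{t_f-\ell(A)}.\tag{2.8}$$

The $\mu$-integral of the first sum is at most $\sum_Dq(D)^{-1}(\sum_{A\supset D}q(A))^2$. By Cauchy–Schwarz,

$$\Big(\sum_{A\supset D}q(A)\Big)^2\le\Big(\int_{D\subset T_g}2^{|T_g|}\mu(dg)\Big)^2\le q(D)\int_{D\subset T_g}4^{|T_g|}\mu(dg).$$

That integral is therefore at most $\int8^{|T_g|}\mu(dg)$. The $\mu$-integral of the second sum is at most $\int(1+C/\delta)^{|T_g^+|}\mu(dg)$. Taking expectations over $\xi$ and using Jensen's inequality, we get

$$E\int t_f\,\mu(df)\le C(\delta,\eta)k.\tag{2.9}$$

*Step 2: a greedy construction.* Fix $\xi$ and $f$. For $i=(x_i,y_i)\in T_f$, put

$$c_j(i)=\frac Lk\,\frac{\kappa(s_jf(x_i))}{f(x_i)^2},$$

and extend $c_j$ additively to subsets of $T_f$. Let $A_0=\varnothing$ and $A_m=T_f$. For $1\le j<m$, let $A_j$ minimize $\ell(A)-c_j(A)$ over $A_{j-1}\subset A\subset T_f$, with ties broken measurably. For $i\in A_{j+1}\setminus A_j$, $0\le j<m$, set $\tau_i=s_j$ and $e(i)=c_j(i)$. Extend $e$ additively too.

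Comparing $A_j$ with $A_{j-1}$ gives $\ell(A_j)-\ell(A_{j-1})\le c_j(A_j\setminus A_{j-1})$. Summing and using (2.2), we obtain

$$\ell(A_j)\le e(A_j)+\frac L{kR^2}|T_f|,\qquad j<m.\tag{2.10}$$

In the other direction, let $B\subset T_f$ and $B_j=B\cap(A_{j+1}\setminus A_j)$. For $1\le j<m$, minimality of $A_j$ and (2.8) give

$$e(B_j)\le\ell(A_j\cup B_j)-\ell(A_j)\le\ell(B\cap A_{j+1})-\ell(B\cap A_j)+t_f.$$

Since $e(B_0)=0$, summation yields $e(B)\le\ell(B)+(m-1)t_f$. Hence

$$e^{e(B)}q^+(B)\le e^{mt_f}\qquad\text{for all }B\subset T_f.\tag{2.11}$$

*Step 3: comparison with $J_\mu$.* Fix $1\le j<m$, and write $\varphi_f=\varphi(s_jf)$. Given $\xi$, let $f$ have law $\mu$, and let $Y$ be its labelled set $A_j$. Let $f'$ be a conditionally independent copy of $f$ given $Y$. The Donsker–Varadhan inequality gives, conditionally on $\xi$,

$$J_\mu(s_j)\le I(f;f')+ED_{s_j}(f,f')\le H(Y)+E\|\varphi_f\|^2-E\|\bar\varphi\|^2,\tag{2.12}$$

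where $\bar\varphi=E[\varphi_{f'}\mid f]=E[\varphi_f\mid Y]$. Gibbs' inequality gives

$$H(Y)\le E\ell(Y)+\log\sum_Aq(A)=E\ell(Y)+\log\int2^{|T_g|}\mu(dg).$$

The last term has mean at most $k$.

To bound $\|\bar\varphi\|$ from below, let $r(x)$ be the conditional probability, given $f$, that $|f'(x)-f(x)|\le\delta|f(x)|$. Where $r\ge1-\delta$,

$$|\bar\varphi-\varphi_f|\le C_R\delta|f|+\big(\delta E[\varphi_{f'}^2\mid f]\big)^{1/2}.$$

With $\vartheta(r)=(1-(1-r)/\delta)_+$, it follows that

$$\|\bar\varphi\|^2\ge\int\kappa(s_jf)\vartheta(r)\,d\nu-C_R\sqrt\delta\,L.$$

The function $r$ lies in the convex hull of the indicators of the sets $\{|g-f|\le\delta|f|\}$, $g\in\mathcal F$. For fixed $f$, these sets do not depend on $\xi$ and have dimension at most $CV$. By (1.8), the last integral differs from $\sum_{i\in T_f}c_j(i)\vartheta(r(x_i))$ by a quantity of mean at most $C_R\delta^{-1}L\sqrt{V/k}$. By (2.7), $r(x_i)=1$ for $i\in A_j$, so this sum is at least $c_j(A_j)$.

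Choose $\delta$ small and then $k/V$ large, so that both errors are at most $L/R^2$. Average (2.12) over $\xi$, and use (2.10) and $\|\varphi_f\|^2=E_\xi c_j(T_f)$. For $L$ large,

$$\begin{aligned}J_\mu(s_j)&\le E\big[e(A_j)+c_j(T_f\setminus A_j)\big]+O(L/R^2)\\&=\frac LkE\sum_{i\in T_f}\frac{\kappa((s_j\wedge\tau_i)f(x_i))}{f(x_i)^2}+O(L/R^2).\end{aligned}$$

The expectations are now over both $\xi$ and $f$. By (2.3), monotonicity and (2.1),

$$\gamma(\mu)\le\frac LkE\sum_{i\in T_f}\frac{f(x_i)(e^{\tau_if(x_i)}-1)}{f(x_i)^2}+O(L/R).\tag{2.13}$$

*Step 4: averaging out the sample.* For fixed $f$ and $0\le j<m$, consider the measure

$$B\mapsto\frac LkE\sum_{i\in T_f}\frac{1\{x_i\in B,\ \tau_i=s_j\}}{f(x_i)^2}$$

on $\mathcal X$. These measures add up to the restriction of $\nu$ to $\{f\ne0\}$. Let $\beta_j$ be their $\nu$-densities, and define

$$u_f=\sum_j\beta_j(e^{s_jf}-1),\qquad v_f=\sum_j\beta_j\kappa(s_jf).$$

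Then $|u_f|\le C_R|f|$ and $e^{-R}\le1+u_f\le e^R$. The function $\psi(u)=(1+u)\log(1+u)-u$ is convex and $\psi(e^y-1)=\kappa(y)$, so $\psi(u_f)\le v_f$. Inequality (2.13) becomes

$$\iint fu_f\,d\nu\,\mu(df)\ge\gamma(\mu)-O(L/R).\tag{2.14}$$

Let $B_{fg}=\{|g|\ge\eta|f|\}$, and let $T_{fg}$ be the set of $i\in T_f$ with $x_i\in B_{fg}$. Then $T_{fg}\subset T_g^+$. By (2.11),

$$\int e^{e(T_{fg})}\mu(dg)\le\sum_{B\subset T_f}e^{e(B)}q^+(B)\le2^{|T_f|}e^{mt_f}.$$

Moreover, $\int_{B_{fg}}v_f\,d\nu=E_\xi\,e(T_{fg})$. Since $X\mapsto\log\int e^Xd\mu$ is convex,

$$\rho(f):=\log\int\exp\Big\{\int_{B_{fg}}v_f\,d\nu\Big\}\mu(dg)\le E_\xi\big[|T_f|+mt_f\big].$$

By (2.9), $\int\rho\,d\mu\le C_Rk$. We also have $\rho\ge0$ and $0\le\int fu_f\,d\nu\le C_RL$. Hence (2.14) and Markov's inequality give a set $\mathcal F'$ with $\mu(\mathcal F')\ge1/C_R$ on which

$$\int fu_f\,d\nu\ge\gamma(\mu)-O(L/R),\qquad\rho(f)\le C_Rk.\tag{2.15}$$

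*Step 5: the second moment.* Let $P_f$ be the law of the Poisson process with intensity $(1+u_f)\nu$. Put

$$\lambda_f(B)=\int_B\log(1+u_f)\,dN-\int_Bu_f\,d\nu,$$

so that $P_f$ has density $e^{\lambda_f(\mathcal X)}$ with respect to the law of $N$. Let $\Omega_f$ be the event on which

$$Z(f)\ge\int fu_f\,d\nu-\frac L{R^2}\qquad\text{and}\qquad\lambda_f(B_{fg})\le\int_{B_{fg}}v_f\,d\nu+\frac L{R^2}\quad\text{for all }g\in\mathcal F.$$

Under $P_f$, the variable $Z(f)$ has mean $\int fu_f\,d\nu$ and variance at most $C_RL$, and $\lambda_f(B)$ has mean $\int_B\psi(u_f)\,d\nu$. The sets $B_{fg}$, $g\in\mathcal F$, have dimension at most $CV$. By Chebyshev's inequality and (1.8), $P_f(\Omega_f)\ge1/2$ for $L$ large. Therefore

$$\Phi=\int_{\mathcal F'}e^{\lambda_f(\mathcal X)}1_{\Omega_f}\,\mu(df)$$

satisfies $E\Phi\ge1/C_R$.

Choose $\eta$ so small that $|u_fu_g|\le f^2/R^2$ outside $B_{fg}$. The bound $|u_f|\le C_R|f|$ shows that this choice depends only on $R$. Then

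$$E_{P_g}e^{\lambda_f(B_{fg}^c)}=\exp\Big\{\int_{B_{fg}^c}u_fu_g\,d\nu\Big\}\le e^{L/R^2}.$$

Using the bound on $\lambda_f(B_{fg})$ that holds on $\Omega_f$, we get

$$E\Phi^2\le\int_{\mathcal F'}\int E_{P_g}\big[e^{\lambda_f(\mathcal X)}1_{\Omega_f}\big]\mu(dg)\mu(df)\le\int_{\mathcal F'}e^{\rho(f)+2L/R^2}\mu(df).$$

By (2.15) and Cauchy–Schwarz, $\Pr\{\Phi>0\}\ge e^{-3L/R^2}$ for $L$ large. On $\{\Phi>0\}$ we have $\max Z\ge\gamma(\mu)-O(L/R)$. Since $E\max|Z|\le3L$ by (1.10), inequality (1.9) applies. It forces $E\max Z\ge\gamma(\mu)-O(L/R)$. $\square$

To pass to infinite classes we need to improve the second term in (1.2) when the variances are small.

LEMMA 2.3. *Let $\mathcal G$ be a countable class, bounded by $u\le2$, that satisfies the entropy condition of* (1.2) *with $u$ in place of $U$. Let $0<\delta\le1/2$. Suppose that $nPg^2\le\delta^2L$ on $\mathcal G$ and that $v\log\big(A(1\vee u\sqrt{n/L})/\delta\big)\le C_0L$. Then, with $C$ depending only on $C_0$,*

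$$E\sup_{g\in\mathcal G}|S_n(g)|\le CL/\log(1/\delta).$$

PROOF. Let $l=\lceil\delta^{-2}\rceil$. Take an $n\times l$ array $X_{ij}$ of i.i.d. variables with law $P$, and form the sample by choosing one entry of each row uniformly at random. Then $S_n(g)=Y(g)+l^{-1}S_{nl}(g)$, where $S_{nl}$ is based on the whole array and $Y(g)$ is centered given the array. Put $|g|_*^2=\sum_{i,j}g(X_{ij})^2$. Since $nlPg^2\le2L$, inequality (1.2), applied to $g$ and to $g^2$, gives

$$E\sup|S_{nl}(g)|\le CL,\qquad E\sup|g|_*^2\le CL.$$

Condition on the array. The class has a $\delta\sqrt L$-net for $|\cdot|_*$ with at most $e^{CL}$ points. By Hoeffding's inequality, $Y$ has subgaussian increments for $|\cdot|_*$. Dudley's bound shows that passing to the net costs at most $C\delta L$ in the mean. On the net, use

$$\log Ee^{\lambda Y(g)}\le\lambda^2e^{2|\lambda|}|g|_*^2/l$$

with $|\lambda|=(\log l)/4$. The expected maximum of $|Y|$ over the net is then at most $CL/\log l$. $\square$

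PROOF OF THEOREM 2.1. The functional $\gamma$ is homogeneous of degree one in the functions. After dividing by $U\vee\sigma\sqrt{n/L}$, we may assume that $U\le1$ and $n\sigma^2\le L$. We must show that the error is $O(\varepsilon L)$ for $L$ large.

First we reduce to a finite class; under the second alternative in (L) this is not needed. Fix $\delta>0$. By (1.7), for $L$ large there is a $\delta\sigma$-net $\mathcal F_0\subset\mathcal F$ in $L_2(P)$ with $\log|\mathcal F_0|\le L$. Let $\Pi$ be a nearest point map onto it, and put $b_0(g)=\sup\{b(f):\Pi f=g\}$. Lemma 2.3 applies to the functions $f-\Pi f$, because $U\sqrt{n/L}\le U/\sigma$. So the suprema of $S_n+b$ on $\mathcal F$ and of $S_n+b_0$ on $\mathcal F_0$ differ by at most $\varepsilon L$ in the mean, if $\delta$ is small.

Measures on $\mathcal F$ can be pushed forward by $\Pi$. Measures on $\mathcal F_0$ can be lifted to preimages at which $b$ is nearly largest. Either operation changes $D_s$ by at most $C_R\delta L$ for $s\le R$. By (2.3), $|\Gamma(\mathcal F,b)-\Gamma(\mathcal F_0,b_0)|\le\varepsilon L$ for suitable $R$ and $\delta$.

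Next we Poissonize. Let $n^*$ be an independent Poisson variable with mean $n$, and let $N=\sum_{i\le n^*}\delta_{X_i}$. Then $Z(f)=S_{n^*}(f)+(n^*-n)Pf$, and the supremum of the absolute value of the last term has mean at most $\sqrt L$. Conditioning on $n^*$ and using exponential moments, we get, for every $\lambda>0$,

$$E\max_{\mathcal F_0}|S_{n^*}(f)-S_n(f)|\le\min\Big\{2\sqrt n,\ \frac{L+1}\lambda+\frac{\lambda e^\lambda L}{\sqrt n}\Big\}.$$

With $\lambda=1/\varepsilon$ this is $O(\varepsilon L)$ for $L$ large, whatever the value of $n$.

Finally we deal with the drift. Assume that $\max b_0=0$. Since $0\le\gamma\le4L$, replacing $b_0$ by $b_0\vee(-5L)$ leaves $\Gamma$ unchanged. Since $E\max Z\le2L$, by (1.9) it changes $\max(Z+b_0)$ by $O(\sqrt L)$ in the mean. Let $\mathcal F^i=\{b_0\ge-i\varepsilon L\}$ for $0\le i\le\lceil5/\varepsilon\rceil$. Up to errors of at most $\varepsilon L$, the quantities $\max(Z+b_0)$ and $\Gamma(\mathcal F_0,b_0)$ equal, respectively,

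$$\max_i\Big(\max_{\mathcal F^i}Z-i\varepsilon L\Big)\qquad\text{and}\qquad\max_i\big(\Gamma(\mathcal F^i,0)-i\varepsilon L\big).$$

By Proposition 2.2 and (1.9), these differ in the mean by at most $\varepsilon L+O(\sqrt L/\varepsilon)$. $\square$

COROLLARY 2.4. *Under* (F) *and* (L), *relation* (1.6) *holds with an error of at most $\varepsilon\sigma\sqrt L$, provided that $L\ge C_\varepsilon V$.*

PROOF. Divide by $\sqrt n$ in Theorem 2.1 and let $n\to\infty$. The class is Donsker, and the expected suprema converge by (1.2) and (1.9). The limiting Brownian bridge is $W(f)-W(1)Pf$, and the last term contributes at most $\sigma$. For $s=1/(r\sqrt n)$ we have $D_s(f,g)\to P(f-g)^2/(4r^2)$, uniformly in $f$, $g$ and in $r$ on compact subsets of $(0,\infty)$. Small and large $r$ contribute uniformly little, because the integrand is at most $L$ and, for large $r$, at most $C\sigma^2/r^2$. $\square$

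COROLLARY 2.5. *Let $\mathcal C$ and $\mathcal C'$ be classes of sets in probability spaces with laws $P$ and $P'$. Suppose that their indicators satisfy* (F) *and* (L) *with $U=1$ and the same $V$, $\sigma$ and $L\ge C_\varepsilon V$. If a map $A\mapsto A'$ from $\mathcal C$ to $\mathcal C'$ satisfies $P(A\triangle B)\le P'(A'\triangle B')$ for all $A,B$, then*

$$E\sup_{A\in\mathcal C}S_n(1_A)\le E\sup_{A\in\mathcal C'}S_n'(1_A)+2\varepsilon\big(\sigma\sqrt{nL}+L\big).$$

PROOF. For indicators, $D_s=\frac n2\kappa(s)P(A\triangle B)$. Hence $\gamma$ does not decrease when $\mu$ is replaced by its image. $\square$

REMARK 2.6. The requirement that $L/V$ be large cannot be dropped. Let $P$ be uniform on $V$ points, let $\mathcal F$ consist of the indicators of all subsets, and take $L=V$ and $\sigma=U=1$. Then $E\sup W=\sqrt{V/(2\pi)}<0.40\sqrt V$. For uniform $\mu$, the integral in (1.6) equals

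$$\sqrt V\int_0^\infty\frac{dx}{e^{x^2}+1}>\frac{\sqrt{\pi V}}4>0.44\sqrt V.$$

**3. Kernel density estimators.** In this section $P$ is any probability measure on $\mathbf R^d$, and constants may depend on $K$, $d$ and the bounds assumed. We impose the following condition on the kernel.

(K) $K$ is bounded and measurable. The functions $cK(H^{-1}(\cdot-t))$, with $c\in\mathbf R$, $t\in\mathbf R^d$ and $H$ an invertible matrix, form a VC-subgraph class, of dimension $V$.

This holds for the Gaussian kernel and for all bounded semialgebraic kernels [see Dudley (1999), Section 4.2].

Let $T_n$ be any countable set of pairs $z=(t,H)$, and let $\Psi_n\ge0$ be any weight on $T_n$. Let $p_n^*(z)$ be any target, for instance $p(t)$ or $E\hat p_n(z)$. Put

$$\hat p_n(z)=\frac1{n|\det H|}\sum_{i\le n}K(H^{-1}(X_i-t)),\qquad M_n=\sup_{z\in T_n}\Psi_n(z)|\hat p_n(z)-p_n^*(z)|.$$

We assume that $M_n<\infty$ a.s. Set

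$$k_z=\frac{\Psi_n(z)K(H^{-1}(\cdot-t))}{n|\det H|},\qquad\mathcal F_n=\{\pm k_z\},\qquad b_n(\pm k_z)=\pm\Psi_n(z)\big(E\hat p_n(z)-p_n^*(z)\big).$$

If a function occurs more than once, we take the supremum of its drifts. Then $M_n=\sup_{\mathcal F_n}(S_n+b_n)$. We take $L=2V\log n$, and consider normings $r_n$ such that

$$\sup_z\|k_z\|_\infty=O(r_n/\log n),\qquad\sup_znPk_z^2=O(r_n^2/\log n).\tag{3.1}$$

THEOREM 3.1. *Assume* (K).

(a) *Under* (3.1), *$M_n=\Gamma(\mathcal F_n,b_n)+o_P(r_n)$.*

(b) *Suppose also that $b_n=0$, and let $\mathcal H_n=(\log n/r_n)\mathcal F_n$. Suppose that the Hausdorff distance in $L_2(P)$ between $\mathcal H_n$ and $\mathcal H_{n'}$ is $o(\sqrt{\log n/n})$ whenever $n\to\infty$ and $n'/n\to1$. Then the error in* (a) *is $o(r_n)$ a.s.*

(c) *Suppose only that* (3.1) *holds for the functions $k_z1_{E_n^c}$, where $E_n$ are Borel sets with $P(E_n)\to0$. Then* (a) *holds for the class $\{f1_{E_n^c}:f\in\mathcal F_n\}$ with the random drift*

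$$b_n(f)+\sum_{i\le n:\,X_i\in E_n}f(X_i)-nP(f1_{E_n}).$$

PROOF. For (a), apply Theorem 2.1 with $U=Cr_n/\log n$ and $\sigma=U\sqrt{L/n}$.

For (b), rescale so that the functions in $\mathcal H_n$ are bounded by one, and let $M_n$ denote the rescaled supremum. Fix $\delta>0$, and let $n_k=\lfloor(1+\varrho)^k\rfloor$, where $0<\varrho<\delta^2/2$. If $\varrho$ is small and $k$ is large, then for $n_k\le n\le n_{k+1}$,

$$|M_n-M_{n_k}|\le\sup_{g\in\mathcal G_k}|S_n(g)|+\sup_{f\in\mathcal H_{n_k}}|S_n(f)-S_{n_k}(f)|.$$

Here $\mathcal G_k$ consists of those differences $g$ of functions from $\bigcup_{n_k\le n\le n_{k+1}}\mathcal H_n$ for which $n_{k+1}Pg^2\le\delta^2L$. By Lemma 2.3, both terms have mean at most $CL/\log(1/\delta)$. By (1.9) and the maximal inequality of Montgomery-Smith (1993), their maxima over the block exceed a multiple of this bound with probability at most $Cn_k^{-c(\delta)}$. Inequality (1.9) gives the same estimate for $|M_{n_k}-EM_{n_k}|$. These probabilities are summable in $k$, and $\delta$ is arbitrary. So $M_n-EM_n=o(\log n)$ a.s., and Theorem 2.1 identifies $EM_n$.

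For (c), condition on the indices and values of the observations in $E_n$. The other $n'$ observations are i.i.d. with law $P'=P(\cdot\,|E_n^c)$. On $E_n^c$ we have $n'P'=\omega\,nP$, with $\omega=1+O_P(n^{-1/2})$. Passing from $nP$ to $n'P'$ changes the centering by $O_P(\sigma\sqrt n)=o_P(r_n)$. It also multiplies $D_s$ by $\omega$, which by (2.3) changes $\Gamma$ by $o_P(r_n)$. Now apply Theorem 2.1 conditionally. $\square$

Consider a single bandwidth with $r_n^2=\log n/(nh_n^d)$. Condition (3.1) then asks, roughly, that $\Psi^2p$ be bounded and that $\Psi=O((nh_n^d/\log n)^{1/2})$. In this range the critical weight $p^{-1/2}$ is allowed. Larger weights are covered by (c), whose drift contains the maximal term of Giné, Koltchinskii and Zinn (2004).

For a single bandwidth the functional can be evaluated. Let $|\cdot|$ be the maximum norm, write $k_t$ for $k_{(t,h_nI)}$, and define the Chernoff quantiles

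$$q_t^\pm(x)=\inf_{s>0}\frac{x+nP\Lambda(\pm sk_t)}s.$$

THEOREM 3.2. *Assume* (K), *and let $K$ be supported in $[-1/2,1/2]^d$. Let $T_n\subset\mathbf R^d$ be countable, and suppose that, uniformly in $t\in T_n$,*

$$\frac{\Psi_n(t)}{nh_n^d}=O\Big(\frac{r_n}{\log n}\Big),\qquad\frac{\Psi_n(t)^2}{nh_n^{2d}}P\{x:|x-t|\le2h_n\}=O\Big(\frac{r_n^2}{\log n}\Big).$$

*Then*

$$\sup_{t\in T_n}\Psi_n(t)|\hat p_n(t)-E\hat p_n(t)|=\max_\pm\sup_A\min_{t\in A}q_t^\pm(\log|A|)+o_P(r_n),$$

*where $A$ ranges over the finite nonempty subsets of $T_n$ whose points are more than $h_n$ apart.*

PROOF. Condition (3.1) holds, so it suffices to evaluate $\Gamma(\mathcal F_n,0)$. Rescale so that $U=1$, and fix $R$ and the grid $s_j$ as in Section 2. By (2.1) and monotonicity,

$$q_t^\pm(x)=\int_0^\infty\big(x\wedge\nu\kappa(\pm sk_t)\big)\frac{ds}{s^2}.\tag{3.2}$$

Say that two functions $\pm k_t$ have the same type if their signs agree and, for every $j$, the numbers $R^2\nu\kappa(\pm s_jk_t)/L$ have the same integer part. There are at most $C_R$ types.

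For the lower bound, fix $A$ and a sign. Suppose first that $\log|A|\le L$. Let $\mu$ be uniform on the most frequent type among the functions $\pm k_t$, $t\in A$. These functions have disjoint supports. Hence, for any $t$ of that type,

$$J_\mu(s_j)\ge\log|A|\wedge\nu\kappa(\pm s_jk_t)-O(L/R^2).$$

By (2.2), (2.3) and (3.2), $\gamma(\mu)\ge q_t^\pm(\log|A|)-O(L/R)$. Suppose next that $x=\log|A|>L\ge2\log n$. Then the support of some $k_t$, $t\in A$, has probability at most $e^{-x}$. Taking $s=x/2$ gives $q_t^\pm(x)\le3$, which is negligible.

For the upper bound, fix $\mu$. Conditioning $\mu$ on its most probable type lowers $J_\mu$ by at most $C_R$, so we may assume that $\mu$ charges one type only. By Jensen's inequality, for every $\pm k_t$ in its support,

$$J_\mu(s_j)\le\iint D_{s_j}\,d\mu\,d\mu\le\int\nu\kappa(s_jf)\,\mu(df)\le\nu\kappa(\pm s_jk_t)+L/R^2.$$

Partition $\mathbf R^d$ into half-open cubes of side $h_n$. Suppose that the locations charged by $\mu$ meet $l$ cubes. By the hypotheses, the functions attached to one cube are dominated by a multiple of an indicator with squared norm $O(L)$. By (1.7), they have a $\delta\sqrt L$-net with at most $(C/\delta)^{2V}$ points. Hence

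$$J_\mu(s_j)\le\log l+2V\log(C/\delta)+C_R\delta^2L.$$

Choose one charged location in each of at least $2^{-d}l$ cubes whose indices have the same parity in every coordinate. These points form an admissible set $A$. For $\delta$ small and $n$ large, (2.3) and (3.2) give $\gamma(\mu)\le\min_{t\in A}q_t^\pm(\log|A|)+O(L/R)$. Since $R$ is arbitrary, the theorem follows. $\square$

When $p$ and $\Psi$ are continuous and positive on a compact cube and $h_n^d=n^{-\alpha}$ with $0<\alpha<1$, we have

$$q_t^\pm(x)\sim\Psi(t)\|K\|_2\sqrt{2xp(t)/(nh_n^d)}\qquad\text{for }x\asymp\log n.$$

The largest admissible sets near any point have $\log|A|\sim|\log h_n^d|$, and we recover the constant in (1.1). Theorem 3.2 applies equally when $nh_n^d\asymp\log n$, and when $P$ is singular or $\Psi$ is discontinuous.

As soon as two bandwidths interact, counting cells no longer gives the answer, and the full functional is needed.

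EXAMPLE 3.3. Let $P$ be uniform on $[0,1]$ and $K=1_{[-1/2,1/2]}$. Let $h_i=n^{-\alpha_i}$ with $0<\alpha_1<\alpha_2<1$, and let $Y_i(t)=\sqrt{nh_i}\,(\hat p_{n,h_i}(t)-1)$ for rational $t\in[1/4,3/4]$. Then $\sqrt{\log n}\,(Y_1+Y_2)(t)=S_n(f_t)$ for a class $\{f_t\}$ of bounded dimension. Uniformly in $t$, $u$ and bounded $s$,

$$D_s(f_t,f_u)=\frac{s^2\log n}2\Big(1\wedge\frac{|t-u|}{h_1}+1\wedge\frac{|t-u|}{h_2}+o(1)\Big).$$

For $\mu$ uniform on a fine grid, $J_\mu(s)/\log n\to\min\{s^2,\ \alpha_1+s^2/2,\ \alpha_2\}$. Partitions into intervals of lengths $\delta h_1$ and $\delta h_2$ show that no $\mu$ gives a larger limit. By Theorem 2.1, in probability,

$$\frac{\sup_t(Y_1+Y_2)(t)}{\sqrt{2\log n}}\to\begin{cases}\sqrt{2\alpha_2},&\text{if }\alpha_2\le2\alpha_1,\\ \sqrt{\alpha_1}+\sqrt{\alpha_2-\alpha_1},&\text{if }\alpha_2>2\alpha_1.\end{cases}$$

This is the transition of Derrida's two-level model. The limit depends on $\alpha_1$, although neither the limiting variance nor the leading term $\alpha_2\log n$ of the entropy at small scales does.
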